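\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\Ex}{\mathbf E}
\newcommand{\hf}{\delta^{\mathrm{hf}}}

\title{Optimal spanning blow-ups of powers of tight cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $t\ge k>d\ge 1$. We prove that every large $n$-vertex $k$-uniform hypergraph whose minimum $d$-degree is above the Hamilton framework threshold contains every $n$-vertex blow-up of the $(t-k+1)$th power of a tight cycle with clusters of size at most $c(\log n)^{1/(k-1)}$. This is best possible up to the value of $c$. It closes the gap left by the hypergraph bandwidth theorem of Lang and Sanhueza-Matamala, which allows clusters of size $(\log\log n)^{c}$.

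The main tool is a local version of the hypergraph analogue of Nikiforov's theorem. It turns a walk of cliques into a blow-up in such a way that each cluster depends only on a bounded part of the walk.
\end{abstract}

\section{Introduction}

\subsection{Blow-ups of powers of tight cycles}

A recurring theme in extremal combinatorics is that a condition which forces a copy of $F$ also forces a large \emph{blow-up} of $F$, in which vertices are replaced by disjoint clusters and edges by complete partite graphs. The size of the clusters is now understood when $F$ is a fixed $k$-uniform hypergraph, or \emph{$k$-graph}. A positive density of copies of $F$ in an $n$-vertex $k$-graph forces a blow-up of $F$ with clusters of order $(\log n)^{1/(k-1)}$. This is due to Erd\H{o}s~\cite{Erd} when $F$ is an edge, to Nikiforov~\cite{Nik} when $k=2$, and to a very recent paper of Mubayi~\cite{Mub} in general.

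We study the same question for spanning subgraphs. Let $t\ge k\ge2$ and let $\mathbf m=(m_1,\dots,m_N)$ be a sequence of positive integers. The $k$-graph $C_{k,t}(\mathbf m)$ has $N$ cyclically ordered clusters of sizes $m_1,\dots,m_N$. Its edges are the $k$-sets that meet $k$ different clusters among some $t$ consecutive ones. If all $m_i$ equal $1$, this is the $(t-k+1)$th power of a tight cycle.

For graphs, Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} determined the minimum degree that forces a power of a Hamilton cycle. The Bandwidth Theorem of B\"ottcher, Schacht and Taraz~\cite{BST} gives blow-ups with bounded clusters under asymptotically the same condition. Spanning blow-ups with nearly equal clusters of order $\log n$ were found by Lang and Sanhueza-Matamala~\cite{LSDirac} for cycles, and by Wang and Wei~\cite{WW} for all powers of cycles.

For a $k$-graph $G$, let $\delta_d(G)$ be the least number of edges containing a set of $d$ vertices. Lang and Sanhueza-Matamala~\cite{LS} introduced a threshold $\hf_d(k,t)$, which we define in Section~\ref{sec:frameworks}. Their hypergraph bandwidth theorem says that relative minimum $d$-degree above $\hf_d(k,t)$ forces every spanning $C_{k,t}(\mathbf m)$ with clusters of size at most $(\log\log n)^c$. Random hypergraphs only rule out clusters of polylogarithmic size, so an exponential gap remained. Our main result closes it for all $d$, $k$ and $t$.

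\begin{theorem}\label{thm:degree}
For all $t\ge k>d\ge1$ and $\eps>0$ there are $c>0$ and $n_0$ with the following property. Let $G$ be a $k$-graph on $n\ge n_0$ vertices with
\[\delta_d(G)\ge\bigl(\hf_d(k,t)+\eps\bigr)\binom{n-d}{k-d}.\]
Then $C_{k,t}(\mathbf m)\subseteq G$ whenever $\sum_i m_i=n$ and $\max_i m_i\le c(\log n)^{1/(k-1)}$.
\end{theorem}

The cluster sizes may be prescribed arbitrarily, and the exponent does not depend on $t$.

Pavez-Sign\'e, Sanhueza-Matamala and Stein~\cite{PSS} found a codegree condition that forces a power of a tight Hamilton cycle, extending work of Bedenknecht and Reiher~\cite{BR}. It was shown in~\cite{LS} that $\hf_{k-1}(k,t)$ obeys the same bound, so we obtain the following.

\begin{corollary}\label{cor:codegree}
The conclusion of Theorem~\ref{thm:degree} holds for every sufficiently large $k$-graph $G$ with
\[\delta_{k-1}(G)\ge\Bigl(1-\Bigl(\tbinom{t-1}{k-1}+\tbinom{t-2}{k-2}\Bigr)^{-1}+\eps\Bigr)n.\]
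\end{corollary}

For example, a $3$-graph of minimum codegree $(4/5+\eps)n$ contains every spanning blow-up of the square of a tight cycle with clusters of size at most $c\sqrt{\log n}$.

\subsection{Hamilton frameworks}\label{sec:frameworks}

Theorem~\ref{thm:degree} follows from a statement that does not mention degrees. Let $K_t(G)$ be the $t$-graph whose edges are the $t$-vertex cliques of $G$. A \emph{walk} in a $t$-graph is a sequence of vertices in which any $t$ consecutive ones form an edge. A \emph{closed walk} is a cyclic sequence of this kind, and its \emph{order} is the number of its terms. A $t$-graph is \emph{tightly connected} if any two edges are linked by a sequence of edges in which consecutive ones share $t-1$ vertices. A \emph{tight component} is a maximal tightly connected subgraph. A \emph{perfect fractional matching} is a non-negative weighting of the edges with total weight $1$ at every vertex.

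Following~\cite{LS}, a \emph{Hamilton framework} for a family of $s$-vertex $t$-graphs assigns to each member $H$ a spanning tight component $F(H)$ that has a perfect fractional matching and a closed walk of order $1\bmod t$. It is also required that $F(H)\cup F(H')$ be tightly connected whenever $H$ and $H'$ arise from the same $(s+1)$-vertex $t$-graph by deleting a vertex. The threshold $\hf_d(k,t)$ is the infimum of all $\delta$ such that, for every $\eps>0$ and all large $s$, there is a Hamilton framework for the $t$-graphs $K_t(G)$ with $|V(G)|=s$ and $\delta_d(G)\ge(\delta+\eps)\binom{s-d}{k-d}$.

\begin{definition}\label{def:framed}
Let $s\ge 2t$. An $n$-vertex $k$-graph $G$ is \emph{$(t,s)$-framed} if there are a family $\cP$ of $s$-subsets of $V(G)$ and, for each $S\in\cP$, a spanning tight component $F(S)$ of $K_t(G)[S]$, such that
\begin{enumerate}[(F1)]
\item\label{F:space} $F(S)$ has a perfect fractional matching,
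\item\label{F:walk} $F(S)$ has a closed walk of order $1\bmod t$,
\item\label{F:cons} $F(S)\cup F(S')$ is tightly connected whenever $|S\cap S'|=s-1$, and
\item\label{F:robust} every set of $2t$ vertices lies in at least $(1-s^{-2})\binom{n-2t}{s-2t}$ members of $\cP$.
\end{enumerate}
\end{definition}

Every $k$-graph that satisfies the hypothesis of the general bandwidth theorem~\cite[Theorem~3.5]{LS} is $(t,s)$-framed. Our second result therefore gives the optimal cluster size in that theorem too.

\begin{theorem}\label{thm:framed}
For all $t\ge k\ge2$ and $s\ge2t$ there are $c>0$ and $n_0$ such that every $(t,s)$-framed $k$-graph on $n\ge n_0$ vertices contains $C_{k,t}(\mathbf m)$ whenever $\sum_i m_i=n$ and $\max_i m_i\le c(\log n)^{1/(k-1)}$.
\end{theorem}

\subsection{Sharpness}

Fix $p$ with $\hf_d(k,t)+\eps<p<1$. With high probability, the random $k$-graph with edge probability $p$ satisfies the hypothesis of Theorem~\ref{thm:degree}. The expected number of complete $k$-partite subgraphs with parts of size $m$ is at most $n^{km}p^{m^k}$. This tends to zero for $m=C(\log n)^{1/(k-1)}$ with $C$ large, so the cluster size in our results is optimal up to the constant.

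The same calculation in uniformity $t$ shows that an argument which treats $K_t(G)$ as an arbitrary $t$-graph cannot beat the exponent $1/(t-1)$. For $t>k$, the proof has to use that cliques are determined by their $k$-subsets.

Lang and Sanhueza-Matamala also conjecture that $\hf_d(k,t)$ always equals the threshold for the power of a Hamilton cycle itself. We do not address that conjecture.

\section{Proof overview}

We build the clusters from left to right, a bounded number at a time. In a graph one can extend any given blow-up at the price of shrinking its clusters by a constant factor, and this is how the pieces are joined in~\cite{LSDirac,WW}. For $k\ge3$ the corresponding pigeonhole argument loses a logarithm. We avoid the loss by keeping the end of the construction typical at all times. The proof has three ingredients.

\begin{enumerate}
\item \emph{Local blow-ups} (Section~\ref{sec:local}). A random procedure replaces each vertex of a sequence by $m$ copies and preserves all edges between nearby positions. The copies at one position depend only on boundedly many positions, and they are drawn from a set whose density is typically $\exp(-O(m^{k-1}))$. Applied to a single clique this gives Mubayi's theorem~\cite{Mub} for cliques, and we claim no novelty for that consequence. What we need in addition is the locality.
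\item \emph{Connections} (Section~\ref{sec:connections}). There is a large family of ordered cliques, any two of which are joined by a positive density of walks of a fixed length.
\item \emph{Uniformly dense matchings} (Section~\ref{sec:matching}). A random set of vertices can be almost partitioned into $t$-tuples of sets in which these cliques are uniformly dense, even after a few vertices are removed.
\end{enumerate}

Filling a uniformly dense matching in the clique hypergraph, and travelling between its tuples along short walks, is the strategy of~\cite{PSS}. In Section~\ref{sec:proof} we run it on a sequence of shrinking random layers, as in iterative absorption~\cite{BKLO}. The remaining vertices of the last layer are absorbed in the sense of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. Our absorbers are chains of vertex exchanges, in the spirit of Lo and Markstr\"om~\cite{LM}.

\section{Tools}

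We write $a\ll b$ if $a$ is sufficiently small in terms of $b$, $s$ and $t$. Logarithms are natural, and $o(1)$ refers to $n\to\infty$ with all other constants fixed.

\subsection{Tuples}

Throughout, $G$ is a $k$-graph on a set $V$ of $n$ vertices and $K=K_t(G)$. An \emph{ordered clique} is a $t$-tuple whose entries form an edge of $K$. The \emph{cyclic shift} of $(e_1,\dots,e_t)$ is $(e_2,\dots,e_t,e_1)$. The \emph{density} of a family of tuples in $X_1\times\dots\times X_q$ is the proportion of this product that belongs to the family.

The first lemma is standard, and follows by applying Jensen's inequality once in each coordinate.

\begin{lemma}\label{lem:box}
Let $\cZ$ have density $\eta$ in $X_1\times\dots\times X_q$. Choose $j$ elements of each $X_i$ uniformly and independently. With probability at least $\eta^{j^q}$, all $j^q$ transversals lie in $\cZ$.
\end{lemma}

Reading the chosen elements cyclically, one from each set in turn, gives the following.

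\begin{corollary}\label{cor:cyclic}
Let $\cE$ be closed under cyclic shifts and have density $\eta$ in $X_1\times\dots\times X_t$, and let $a\ge t$. The $a$-tuples in which any $t$ consecutive entries form a member of $\cE$ have density at least $\eta^{a^t}$ in $X_1\times\dots\times X_a$, where indices are taken modulo $t$.
\end{corollary}

\subsection{Random partitions}

\begin{lemma}\label{lem:partition}
Fix $C$, and consider at most $n^C$ families, each contained in some $V^j$ with $j\le C$. Partition $V$ uniformly at random into parts of prescribed sizes, all at least $n^{1/8}$. With high probability, the density of each family in each product of $j$ parts, repetitions allowed, is within $n^{-1/100}$ of its density in $V^j$.
\end{lemma}

\begin{proof}
Fix a family and a product. The expected density is within $O(n^{-1/8})$ of the density in $V^j$. Expose the vertices of the relevant parts one at a time, smallest part first. A vertex of a part $X$ changes the conditional expectation by at most $2j/|X|$. By Azuma's inequality the failure probability is $\exp(-\Omega(n^{1/8-1/50}))$, and we finish with a union bound.
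\end{proof}

\subsection{Weak regularity}

Disjoint sets $V_1,\dots,V_t$ in a $t$-graph are \emph{$\eps$-regular} if passing to subsets $V_i'\subseteq V_i$ with $|V_i'|\ge\eps|V_i|$ changes the density of crossing edges by at most $\eps$.

\begin{lemma}[Chung~\cite{Chung}]\label{lem:regularity}
For every $\eps>0$ there is $b_0$ such that the vertex set of every sufficiently large $t$-graph has a partition $V_0,V_1,\dots,V_b$ with the following properties. We have $1/\eps\le b\le b_0$, the set $V_0$ contains at most an $\eps$-fraction of the vertices, $|V_1|=\dots=|V_b|$, and all but at most $\eps b^t$ of the $t$-sets of parts among $V_1,\dots,V_b$ are $\eps$-regular.
\end{lemma}

\section{Local blow-ups}\label{sec:local}

\subsection{The procedure}

Let $r=8t^2$, let $m\ge1$ and let $N>10r$. The elements of $\mathbb Z_N$ are called \emph{indices}. A non-empty set of indices is \emph{short} if it has at most $k$ elements and lies among $2t$ consecutive indices. Split $\mathbb Z_N$ into intervals of length between $2t$ and $4t$, and define the \emph{rank} of an index as its position in its interval. The indices of a short set have different ranks.

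The input of the procedure consists of
\begin{itemize}
\item a non-empty \emph{pool} $A_i\subseteq V$ for each index $i$,
\item a map $\chi_I\colon V^I\to\{0,1\}$ for each short set $I$, and
\item a \emph{seed} $\xi_i=(x_i,\mathbf y_i,\mathbf u_i)\in A_i\times A_i^m\times[0,1)^m$ for each index $i$.
\end{itemize}
Each index $i$ carries a list $Y_i$ of $m+1$ vertices, which initially is $(x_i,\mathbf y_i)$. We process the indices in order of increasing rank.

To process $i$, call two vertices of $A_i$ \emph{indistinguishable} if, as the $i$th argument, they give the same value of $\chi_I$ for every short set $I\ni i$ and every choice of the other arguments from the current lists $Y_j$, $j\in I\setminus\{i\}$. Let $Q_i$ be the class of $x_i$. Each entry $u$ of $\mathbf u_i$ selects the $(\lfloor u|Q_i|\rfloor+1)$th element of $Q_i$ in a fixed order of $V$. Let $B_i\in Q_i^m$ be the tuple selected in this way, and replace $Y_i$ by $(x_i,B_i)$.

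Indices of equal rank do not interact, so their order is irrelevant. There are at most $4t$ ranks, and each rank passes information over a distance less than $2t$. Hence
\begin{equation}\label{eq:local}
\text{$Q_i$ and $B_i$ depend only on the input inside the interval $[i-r,i+r]$.}
\end{equation}

\begin{lemma}\label{lem:homogeneous}
Let $I$ be short, and let $v_i$ be an entry of $B_i$ for each $i\in I$. Then $\chi_I((v_i)_{i\in I})=\chi_I((x_i)_{i\in I})$.
\end{lemma}

\begin{proof}
Replace the vertices $v_i$ by $x_i$ one at a time, in order of decreasing rank. When we replace $v_i$, the other arguments are $v_j$ for $j$ of lower rank and $x_j$ for $j$ of higher rank. All of these were on their lists when $i$ was processed. As $v_i\in Q_i$, the value does not change.
\end{proof}

\subsection{The classes are large}

The vertices $\mathbf y_i$ are eventually discarded, but they are essential. They hide $x_i$ among $m+1$ symmetric vertices, so only a $1/(m+1)$ share of the information revealed about $Y_i$ can concern $x_i$.

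\begin{lemma}[Local blow-up lemma]\label{lem:entropy}
There is $C_0=C_0(t)$ such that, if the seeds in $[i-r,i+r]$ are independent and uniformly random, then
\[\Ex\log\frac{|A_i|}{|Q_i|}\le C_0\,m^{k-1}.\]
\end{lemma}

\begin{proof}
Let $J=[i-r,i+r]$, $M=m+1$ and $T=2^{4t}$. By~\eqref{eq:local}, we may run the procedure on $J$ alone, one index at a time, ignoring short sets that leave $J$. Write $H$ for Shannon entropy. At any moment, define the \emph{deficiency}
\[\Delta=\sum_{j\in J}M\log|A_j|-H\bigl((Y_j)_{j\in J}\bigr).\]
Initially $\Delta=0$.

Suppose that $j$ is about to be processed, and let $Z$ denote the collection of all the other lists. So far the procedure has used $Y_j$ only through its set of entries. The distribution of $(Y_j,Z)$ is therefore invariant under permuting the entries of $Y_j$. By subadditivity and the chain rule,
\[M\cdot H(x_j\mid Z)\ge H(Y_j\mid Z)=H(Y_j,Z)-H(Z)\ge M\log|A_j|-\Delta.\]
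At most $T$ short sets contain $j$, and each of them gives at most $M^{k-1}$ binary tests. Thus $Z$ determines a partition of $A_j$ into at most $2^{TM^{k-1}}$ classes. Revealing first the class of $x_j$ and then $x_j$ itself, we get
\[H(x_j\mid Z)\le TM^{k-1}+\Ex\log|Q_j|.\]
The two bounds together yield
\begin{equation}\label{eq:class}
\Ex\log\frac{|A_j|}{|Q_j|}\le\frac{\Delta}{M}+TM^{k-1}.
\end{equation}

Processing $j$ discards $\mathbf y_j$, which lowers the entropy by at most $m\log|A_j|$. It then adds $m$ independent uniform elements of $Q_j$. Since $Q_j$ is a function of $(x_j,Z)$, this raises the entropy by $m\,\Ex\log|Q_j|$. By~\eqref{eq:class}, the new deficiency is at most $2\Delta+TM^k$. As $|J|=2r+1$, we always have $\Delta\le2^{2r+1}TM^k$. The lemma now follows from~\eqref{eq:class} with $j=i$.
\end{proof}

\section{Connections}\label{sec:connections}

From now on $G$ is $(t,s)$-framed, with $\cP$ and $F$ as in Definition~\ref{def:framed}, and $n$ is large.

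\subsection{Central sets}

Two $s$-sets $S$ and $S'$ are \emph{joined} if some sequence of members of $\cP$, all inside $S\cup S'$, starts with $S$, ends with $S'$ and changes one vertex at a time. An $s$-set is \emph{central} if it is joined to at least $\frac35\binom ns$ sets. Central sets belong to $\cP$, and for any two of them at least $\frac15\binom ns$ sets are joined to both.

\begin{lemma}\label{lem:central}
Let $R\subseteq V$ with $|R|\le4$. A uniformly random $s$-set containing $R$ is non-central with probability at most $3/\max\{s,5\}+o(1)$. In particular, at least a third of all $s$-sets are central.
\end{lemma}

\begin{proof}
If $s=2t$, then~\ref{F:robust} says that $\cP$ contains all $s$-sets, and they are all central. So assume $s>2t$, which gives $s\ge5$. By averaging, \ref{F:robust} implies that a random $s$-set containing a given subset of $R$ lies outside $\cP$ with probability at most $s^{-2}$.

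Choose a random $s$-set $S\supseteq R$ and a random $s$-set $S'$ disjoint from it, and exchange their vertices one at a time in a random order. Given its intersection with $R$, each of the $s+1$ sets met on the way is within total variation distance $o(1)$ of a random set containing that intersection. So $S$ and $S'$ fail to be joined with probability at most $(s+1)/s^2+o(1)\le6/(5s)+o(1)$. If $S$ is not central, the conditional probability of this failure is at least $2/5-o(1)$. The bound follows.
\end{proof}

\subsection{The connecting lemma}

A \emph{mixture} of $\be,\bff\in V^t$ is a tuple whose $i$th entry is $e_i$ or $f_i$ for each $i$. Let $\Gamma$ be the graph on $V^t$, with loops allowed, in which two tuples are adjacent if all their mixtures are ordered cliques. Concatenating the tuples of a walk in $\Gamma$ gives a walk in $K$.

Set $L=(5s)^t$ and $h=(2L-1)t$, and note that $h\ge4r$. A \emph{connector} from $\be$ to $\bff$ is a tuple $(\bg^1,\dots,\bg^{2L-1})\in V^h$ such that $\be,\bg^1,\dots,\bg^{2L-1},\bff$ is a walk in $\Gamma$.

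\begin{definition}
A family $\cE$ of ordered cliques is an \emph{$(\alpha,\gamma)$-core} if
\begin{enumerate}[(C1)]
\item\label{C:shift} $\cE$ is closed under cyclic shifts,
\item\label{C:connect} for all $\be,\bff\in\cE$, the connectors from $\be$ to $\bff$ have density at least $\alpha$ in $V^h$, and
\item\label{C:most} for all but at most $\gamma\binom ns$ central sets $S$, every edge of $F(S)$ has an ordering in $\cE$.
\end{enumerate}
The central sets excluded in~\ref{C:most} are called \emph{exceptional} for $\cE$.
\end{definition}

\begin{lemma}[Connecting lemma]\label{lem:core}
For every $\gamma>0$ there is $\alpha(\gamma)>0$, depending only on $\gamma$, $s$ and $t$, such that the following holds. If $\gamma_1\ge\gamma_2>0$ and $n$ is large, then there are families $\cE_1\subseteq\cE_2$ such that $\cE_i$ is an $(\alpha(\gamma_i),\gamma_i)$-core for $i=1,2$.
\end{lemma}

\begin{proof}
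Two ordered cliques are \emph{equivalent in} a set $Z$ if one can be turned into the other by changing one coordinate at a time, through ordered cliques inside $Z$. If $|Z|\le5s$, at most $L$ changes are needed. Let $\tau(\be,\bff)$ be the probability that $L-1$ independent uniform elements of $V^t$ complete a walk from $\be$ to $\bff$ in $\Gamma$. For $\eta>0$ put
\[\eta'=\eta\,(5s)^{-t(L+1)}\qquad\text{and}\qquad a(\eta)=(\eta')^{(L+1)^{5s}}.\]
We first show the following.
\begin{equation}\label{eq:clone}
\parbox{0.85\linewidth}{At most $\eta n^{5s}$ tuples of $5s$ distinct vertices contain disjoint ordered cliques $\be,\bff$ that are equivalent in the tuple and satisfy $\tau(\be,\bff)<a(\eta)$.}
\end{equation}
Suppose not. For each such tuple, record the positions of the cliques along a sequence from $\be$ to $\bff$, repeating terms so that there are exactly $L+1$. Some record $\mathbf a_0,\dots,\mathbf a_L\in[5s]^t$ is shared by a family $\cZ$ of density at least $\eta'$. Choose $\mathbf z^0,\dots,\mathbf z^L\in V^{5s}$ uniformly and independently, and let $\bg^j$ be the subtuple of $\mathbf z^j$ in the positions $\mathbf a_j$. The $\bg^j$ are independent and uniform in $V^t$.

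By Lemma~\ref{lem:box}, with probability at least $a(\eta)$ all transversals of $\mathbf z^0,\dots,\mathbf z^L$ lie in $\cZ$. In that case $\bg^0,\dots,\bg^L$ is a walk in $\Gamma$, because $\mathbf a_j$ and $\mathbf a_{j+1}$ differ in at most one coordinate. Also $\tau(\bg^0,\bg^L)<a(\eta)$, because $\mathbf a_0$ and $\mathbf a_L$ are disjoint, so one transversal contains both cliques. By the definition of $\tau$, these two events hold together with probability less than $a(\eta)$. This contradiction proves~\eqref{eq:clone}.

We now orient the cliques by dependent random choice (see~\cite{FS}). Choose a central set $S_0$ uniformly at random, and let $\be_0$ consist of $t$ consecutive vertices of a closed walk as in~\ref{F:walk}. Go once around this walk, always writing its $j$th vertex in coordinate $j\bmod t$. As the order of the walk is $1\bmod t$, this shows that $\be_0$ is equivalent in $S_0$ to its cyclic shifts.

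For each central $S$, independently choose a uniformly random set $T(S)$ joined to both $S_0$ and $S$. Let $O(S)$ consist of the orderings of edges of $F(S)$ that are equivalent to $\be_0$ in $S_0\cup S\cup T(S)$. By~\ref{F:cons}, every edge of $F(S)$ has an ordering in $O(S)$. Shifting preserves equivalence, so $O(S)$ is closed under cyclic shifts.

Let $\eta_i=\gamma_i/10^4$ and $a_i=a(\eta_i)$. Call a pair $S,S'$ of central sets \emph{$i$-bad} if $\tau(\be,\bff)<a_i$ for some $\be\in O(S)$ and $\bff\in O(S')$. For a random pair, the sets $S_0,S,S',T(S),T(S')$ are pairwise disjoint with probability $1-o(1)$. Each disjoint outcome is at most $3^3\cdot5^2$ times as likely as for five independent uniform $s$-sets. So by~\eqref{eq:clone}, the expected proportion of $i$-bad pairs is at most $700\eta_i$. By Markov's inequality, we can fix our choices so that this proportion is at most $\gamma_i/4$ for both values of $i$.

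Let $\cP_i$ consist of the central sets that form an $i$-bad pair with at most a quarter of the central sets, and let $\cE_i=\bigcup_{S\in\cP_i}O(S)$. Then~\ref{C:shift} and~\ref{C:most} hold, and $\cE_1\subseteq\cE_2$ since $a_2\le a_1$. Let $\be\in O(S)$ and $\bff\in O(S')$ with $S,S'\in\cP_i$. At least $\frac16\binom ns$ central sets $S^*$ form an $i$-bad pair with neither $S$ nor $S'$. Their families $O(S^*)$ together contain at least $\frac16\binom ns/\binom{n-t}{s-t}\ge\frac16(n/s)^t$ tuples $\bg$, and each of these has $\tau(\be,\bg),\tau(\bg,\bff)\ge a_i$. This gives~\ref{C:connect} with $\alpha(\gamma_i)=a_i^2/(6s^t)$.
\end{proof}

A given vertex need not lie in any member of a core, but it can always stand in for a vertex of many members. For $v\in V$, let $\cE(v)$ be the family of all $\be\in\cE$ such that $(v,e_2,\dots,e_t)$ is an ordered clique.

\begin{lemma}\label{lem:attach}
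If $\cE$ is an $(\alpha,1/100)$-core, then $\cE(v)$ has density at least $1/(4s^t)$ in $V^t$ for every $v\in V$.
\end{lemma}

\begin{proof}
Choose a random $s$-set $S$ and a random $u\in S$, and let $S'=(S\setminus\{u\})\cup\{v\}$. By Lemma~\ref{lem:central} and~\ref{F:robust}, with probability at least $1-\frac35-\frac1{100}-\frac1{16}-o(1)>\frac14$ the set $S$ is central, is not exceptional and avoids $v$, and $S'\in\cP$.

For such $S$, property~\ref{F:cons} gives a sequence of edges in $F(S')\cup F(S)$, consecutive ones sharing $t-1$ vertices, from an edge containing $v$ to an edge of $F(S)$. Let $g$ be the edge that follows the last one containing $v$. From $g$ onwards the sequence stays in $K[S]$, and $F(S)$ is a component, so $g\in F(S)$. One vertex of $g$ can be replaced by $v$, and by~\ref{C:shift} some ordering of $g$ in $\cE$ starts with this vertex. Thus a quarter of all $s$-sets contain a member of $\cE(v)$, and so $|\cE(v)|\ge\frac14(n/s)^t$.
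\end{proof}

\section{Uniformly dense matchings}\label{sec:matching}

Let $\cE_1\subseteq\cE_2$ be given by Lemma~\ref{lem:core} with $\gamma_1=1/100$ and a constant $\gamma_2$ to be chosen. A partition of $V$ into parts of size at least $n^{1/8}$ is \emph{typical} if it satisfies the conclusion of Lemma~\ref{lem:partition} for the following families:
\begin{itemize}
\item the connectors from $\be$ to $\bff$, for all $\be,\bff\in\cE_2$;
\item $\cE_1$, and $\cE_1(v)$ for all $v\in V$;
\item the $(s-4)$-tuples that complete $R$ to a central set, for all $4$-sets $R$;
\item the $s$-tuples that form an exceptional set for $\cE_2$.
\end{itemize}
Disjoint sets $X_1,\dots,X_t$ of equal size form a \emph{$(\gamma,\rho)$-dense tuple} if, for all $X_j'\subseteq X_j$ with $|X_j'|\ge\gamma|X_j|$, there is a permutation $\pi$ such that $\cE_2$ has density at least $\rho$ in $X'_{\pi(1)}\times\dots\times X'_{\pi(t)}$.

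\begin{lemma}[Matching lemma]\label{lem:matching}
Let $1/n\ll\kappa\ll\rho,\gamma_2\ll\gamma\ll\beta\ll1/s$. Let $D$ be a part of a typical partition, and let $D'\subseteq D$ with $|D'|\ge(1-\beta)|D|$. Then all but at most $\gamma|D|$ vertices of $D'$ can be partitioned into $(\gamma,\rho)$-dense tuples whose sets have size at least $\kappa|D|$.
\end{lemma}

The proof uses duality to turn a question on fractional matchings into a tail bound, as in~\cite{AFHRRS}.

\begin{proof}
Choose $\kappa\ll\eps\ll\rho$. Let $E$ be the $t$-graph on $D'$ formed by the sets with an ordering in $\cE_2$, and apply Lemma~\ref{lem:regularity} to $E$. Let $E^*$ be the $t$-graph on $[b]$ whose edges correspond to the $\eps$-regular $t$-sets of parts with density at least $t!\rho+\eps$. We claim that $E^*$ has a fractional matching of total weight at least $(1-\gamma/2)b/t$.

Suppose not. By linear programming duality, there is $w\colon[b]\to[0,1]$ with mean less than $(1-\gamma/2)/t$ whose sum over every edge of $E^*$ is at least $1$. Give each vertex of $D'$ the weight of its part, and weight $1$ if it lies in $V_0$. At most $(t!\rho+3\eps)|D|^t$ edges of $E$ have weight less than $1$. Call an $s$-set \emph{light} if its weight is less than $s/t$. By~\ref{F:space}, a light central set is either exceptional or contains one of these edges. So $D'$ contains at most
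\begin{equation}\label{eq:light}
(2\gamma_2+t!\rho+3\eps)|D|^s
\end{equation}
light central sets.

Let $Z$ consist of the $\lfloor\gamma|D'|/(4t)\rfloor$ vertices of least weight, let $w_0$ be the largest weight in $Z$, and let $w'=\max\{w,w_0\}$. The mean $\mu$ of $w'$ on $D'$ satisfies $w_0\le\mu<1/t$. Fix four vertices of $Z$ and add $s-4$ independent random vertices of $D'$. By Markov's inequality for the sum of $w'-w_0$ over the added vertices, the total weight is at least $s/t$ with probability at most
\[\frac{(s-4)(\mu-w_0)}{s(1/t-w_0)}\le1-\frac4s.\]
By Lemma~\ref{lem:central} and typicality, we fail to get a central set with probability at most $(3/s+o(1))(1-\beta)^{-s}\le 7/(2s)$. So we get a light central set with probability at least $1/(2s)$. Summing over the choices of four vertices in $Z$ gives at least $c'\gamma^4|D|^s$ light central sets, where $c'>0$ depends only on $s$. This contradicts~\eqref{eq:light} and proves the claim.

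Take a basic optimal fractional matching $\omega$, which has at most $b$ non-zero weights. Discard the edges of weight less than $\gamma/(4t)$. For every remaining edge $e$, take $\lfloor\omega(e)|V_1|\rfloor$ vertices from each of its parts, keeping all these sets disjoint. This covers all but $\gamma|D|$ vertices of $D'$. Each set has size at least $\gamma|V_1|/(5t)\ge\kappa|D|$. Since $\gamma^2/(5t)\ge\eps$, regularity shows that each of the tuples is $(\gamma,\rho)$-dense.
\end{proof}

\section{Spanning blow-ups}\label{sec:proof}

We now prove Theorem~\ref{thm:framed}. Let $\alpha_1=\alpha(1/100)$ and choose
\[1/n\ll c\ll\theta\ll\zeta\ll1/\ell\ll\kappa\ll\rho,\gamma_2\ll\gamma\ll\beta\ll\alpha_1,1/h.\]
Put $\alpha_2=\alpha(\gamma_2)$, so that also $1/\ell\ll\alpha_2$. Let $m=\lfloor c(\log n)^{1/(k-1)}\rfloor$, and let $m_1,\dots,m_N\le m$ have sum $n$. The \emph{weight} of a set of indices is the sum of their $m_i$. Implicit constants in $O(\cdot)$ may depend on $\ell$.

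By Lemma~\ref{lem:partition}, there is a typical partition of $V$ into $6r$ \emph{private sets} of size $\lceil n^{1/8}\rceil$ and \emph{layers} $D_1,\dots,D_z$ such that
\[|D_1|\ge n/3,\qquad |D_{i+1}|\le|D_i|\le8|D_{i+1}|,\qquad|D_z|=\lceil n^{1/4}\rceil.\]

\subsection{Extending a partial embedding}

We fix the input of the procedure from Section~\ref{sec:local} gradually. The indices in $[1,3r]\cup(N-3r,N]$ are \emph{outer}. Each of them gets its own private set as its pool, and all other pools will lie in the layers. For $|I|=k$, the map $\chi_I$ indicates whether its arguments form an edge of $G$. All other maps are zero unless we say otherwise.

Each index has a \emph{demand}, which is $m_i$ unless we lower it to $m_i-1$. The cluster $C_i$ consists of that many initial entries of $B_i$. An index $i\in[N]$ \emph{fails} if $B_i$ has a repeated entry, or an entry in some $C_j$ with $1\le j<i$. Since its pool is private, an outer index can only fail through a repeated entry, and it cannot share an entry with another index.

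Let $4r\le p\le N-6r$. The construction is \emph{safe at $p$} if the pools up to $p+3r$ and the seeds up to $p$ have been fixed, and the following hold when all other seeds are independent and uniformly random.
\begin{enumerate}[(S1)]
\item\label{S:done} No index in $(r,p-r]$ fails.
\item\label{S:right} The probability that some index in $(p-r,p+2r]$ fails is at most $\theta$.
\item\label{S:left} The probability that some index in $(N-r,N]\cup[1,r]$ fails is at most $\theta$.
\end{enumerate}
By~\eqref{eq:local}, these conditions do not involve the missing pools, and the clusters $C_i$ with $r<i\le p-r$ are already determined. Their vertices are called \emph{used}.

A \emph{move} goes from $p$ to $p'$, where $4r\le p'-p\le3\ell$. We require that $p=0$ or the construction is safe at $p$, and that $p'=N$ or $p'\le N-6r$. In a move we choose the missing pools up to index $\min\{p'+3r,N\}$, each consisting of at least $n^{1/8}$ unused vertices. We may also set demands, and maps $\chi_I$ with $|I|<k$, inside $(p+3r,p'-3r]$. None of this affects safety at $p$.

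\begin{lemma}[Extension lemma]\label{lem:extend}
Consider a move from $p$ to $p'$, and let $\cX$ have density at least $\zeta$ in $A_{p+1}\times\dots\times A_{p'}$. Then there are seeds $\xi_{p+1},\dots,\xi_{p'}$ with $(x_{p+1},\dots,x_{p'})\in\cX$ such that the construction is safe at $p'$ if $p'<N$, and no index fails if $p'=N$.
\end{lemma}

\begin{proof}
Choose all seeds that are not yet fixed at random. Call $i$ \emph{fresh} if every index in $[i-2r,i+r]$ has a pool and a random seed. We first show that
\begin{equation}\label{eq:fresh}
\text{a fresh index fails with probability at most $\theta^2$.}
\end{equation}
Let $i$ be fresh. For $j\in[i-r,i]$, Lemma~\ref{lem:entropy} and Markov's inequality give
\[\Pr\bigl[|Q_j|<n^{1/16}\bigr]\le\frac{16C_0m^{k-1}}{\log n}\le16C_0c.\]
When $A_i$ was chosen, it avoided all but $O(1)$ of the clusters $C_j$ with $j<i$. So it contains $O(m)$ vertices of these clusters.

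Condition on everything except $\mathbf u_i$. This determines $Q_i$, and the entries of $B_i$ are independent and uniform in $Q_i$. It also determines every earlier cluster that can meet $A_i$, except those $C_j$ for which $i-r\le j<i$ and $j$ has higher rank than $i$. For such $j$ we condition instead on everything except $\mathbf u_j$, which determines $B_i$ and $Q_j$. Hence the probability that $i$ fails while $|Q_j|\ge n^{1/16}$ for all $j\in[i-r,i]$ is $O(m^2n^{-1/16})$. As $c\ll\theta$, this proves~\eqref{eq:fresh}.

The conclusion of the lemma can only go wrong in the following ways.
\begin{itemize}
\item We have $p>0$ and an index in $(p-r,p+2r]$ fails. By~\ref{S:right}, this has probability at most $\theta$.
\item A fresh index in $(p,p'-r]$ fails. By~\eqref{eq:fresh}, this has probability at most $3\ell\theta^2$.
\item We have $p'<N$ and~\ref{S:right} is false at $p'$. The $3r$ indices concerned are fresh, so by Markov's inequality this has probability at most $3r\theta$.
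\item We have $p=0$ and~\ref{S:left} is false at $p'$. In the same way, this has probability at most $2r\theta$. (If $p>0$ and $p'<N$, then~\ref{S:left} is unaffected.)
\item We have $p'=N$ and an index in $(N-r,N]\cup[1,r]$ fails. By~\ref{S:left}, this has probability at most $\theta$.
\end{itemize}
These probabilities sum to less than $\zeta$, while $(x_{p+1},\dots,x_{p'})\in\cX$ with probability at least $\zeta$.
\end{proof}

\subsection{Four kinds of moves}

Until the last move, $x_1\dots x_p$ will be a walk in $K$ whose first $t$ and last $t$ vertices form members of $\cE_1$. Apart from the first and the last, all moves have the following form.

We name a layer as the \emph{reservoir} and let $D'$ be its unused part. We also choose a family of \emph{segments}. These are walks with the same number $a\le2\ell$ of vertices, whose first $t$ and last $t$ vertices form members of $\cE_2$. The family $\cX$ consists of all sequences made of a connector from $(x_{p-t+1},\dots,x_p)$ to the start of a segment, that segment, a connector from its end to some $\bff\in\cE_1$, and $\bff$. Thus $p'-p=2h+t+a$. All new pools equal $D'$, except where specified below.

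At most a $2\beta$-fraction of the reservoir will ever be used. So by Lemma~\ref{lem:attach} and typicality, $\cE_1$ and all $\cE_1(v)$ have density at least $1/(8s^t)$ in $(D')^t$. Call $(\bg,\bg')$ a \emph{$v$-pair} if all mixtures of $\bg$ and $\bg'$ lie in $\cE_1(v)$. By Lemma~\ref{lem:box}, the $v$-pairs have density at least $(8s^t)^{-2^t}$ in $(D')^{2t}$.

\begin{description}
\item[Idle move.] For any chosen $a\in[t,2\ell]$, the segments are the $a$-tuples given by Corollary~\ref{cor:cyclic} for $\cE_1$ in $D'$.

\item[Planting a vertex $v$.] The segments are the $v$-pairs $\bg\bg'$. For each short $(k-1)$-set $I$ inside the segment, $\chi_I$ indicates whether its arguments form an edge with $v$. We say that $v$ is \emph{planted} at the index of $g_1'$.

\item[Covering move for a set $W$.] Here $W$ consists of at least $n^{1/8}$ unused vertices. The segments are the walks $g_1\dots g_t\,v\,g_2'\dots g_t'\,g_1'$, where $v\in W$ and $(\bg,\bg')$ is a $v$-pair. The index of $v$ has pool $W$.

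\item[Filling move.] Here $X_1',\dots,X_t'$ are sets of at least $n^{1/8}$ unused vertices, and $\cE_2$ has density at least $\rho$ in their product. The segments are the $\ell$-tuples given by Corollary~\ref{cor:cyclic}, and their pools run cyclically through these sets.
\end{description}

In each case the segments have density at least $\sqrt\zeta$ in the product of their pools. In the first three kinds of move, all connectors join members of $\cE_1$, and each of their pools misses at most a $2\beta$-fraction of a part of the typical partition. So the connectors have density at least $\alpha_1-2h\beta-o(1)\ge\alpha_1/2$. We make filling moves only while these pools miss at most an $\ell^{-1/2}$-fraction, and then the connectors have density at least $\alpha_2/2$. Hence $\cX$ always has density at least $\zeta$, and Lemma~\ref{lem:extend} applies. After the move, the clusters of the segment are determined.

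Say that a vertex $v$ \emph{fits} index $i$ if it forms an edge with every transversal of $(C_j)_{j\in I}$, for every $(k-1)$-set $I\not\ni i$ such that $I\cup\{i\}$ lies among $t$ consecutive indices. By Lemma~\ref{lem:homogeneous},
\begin{equation}\label{eq:fits}
\text{a vertex that is planted at $i$ fits $i$.}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:framed}}

\begin{proof}[Proof of Theorem~\ref{thm:framed}]
Let $U$ be the union of $D_z$ and the private sets, and let $q=|U|-\lfloor2\beta|D_z|\rfloor$. There are four steps.

\medskip\noindent\emph{Step 1: Building the absorbers.}
The first move goes from $0$ to $h+2t$, with new pools equal to $D_1$. Its family $\cX$ consists of all sequences made of a member of $\cE_1$, a connector to another member of $\cE_1$, and that member. This family is dense enough by typicality.

Next we build $q$ \emph{chains}, one after the other, with reservoir $D_1$. A chain consists of $|U|$ consecutive planting moves, one for each vertex of $U$. In its last move we lower the demand at the index where the vertex is planted, and we call this index the \emph{hole} of the chain. Step~1 uses $O(|U|^2m)=o(n)$ vertices.

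Cut into blocks of $t$ vertices, the walk built so far is a walk in $\Gamma$. Let $j\equiv1\pmod t$ be such that $j$ and $j+t$ lie in a chain. Then $x_j$ can replace $x_{j+t}$ in every set of $t$ consecutive vertices of the walk that contains position $j+t$. All indices involved lie in $[j,j+2t-1]$, so Lemma~\ref{lem:homogeneous} shows that
\begin{equation}\label{eq:shift}
\text{every vertex of $C_j$ fits $j+t$.}
\end{equation}
All indices at which vertices were planted in this step are $1\bmod t$.

\medskip\noindent\emph{Step 2: Covering the layers.}
For $i=1,\dots,z-1$ in turn, we cover the rest of $D_i$ with reservoir $D_{i+1}$. We assume that at most $\beta|D_i|/2$ vertices of $D_i$ have been used, and we use at most $\beta|D_{i+1}|/2$ vertices of $D_{i+1}$.

We cannot run out of indices while doing so. Indeed, the weight of $(p,N]$ is the number of unused vertices minus $q$, up to an error $O(m)$. By the choice of $q$, this is at least $\beta|D_{i+1}|$.

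\emph{Covering most of $D_i$.}
A filling move has length $\lambda=\ell+2h+t$. Let $J$ be the shortest interval starting at $p+1$ with weight at least $2|D_i|$, or $J=(p,N]$ if there is none. In a run of consecutive filling moves, the indices outside the segments occupy $2h+t$ residue classes modulo $\lambda$. By averaging, we can choose the starting residue so that these classes have weight at most $(2h+t)(2|D_i|+m)/\lambda$ in $J$. Make one idle move to reach this residue. After it, every cluster whose pool lies in $D_i$ is determined, and at most $\beta|D_i|$ vertices of $D_i$ are used. Apply Lemma~\ref{lem:matching} to the unused part of $D_i$.

We treat the resulting tuples $(X_1,\dots,X_t)$ one at a time. As long as every $X_j$ has at least $\gamma|X_j|$ unused vertices, we make a filling move in the unused parts, ordered so that $\cE_2$ is dense in their product. By~\ref{C:shift}, any of the $t$ cyclic shifts of this order is allowed.

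Let $\mathbf b\in\mathbb R^t$ record the numbers of used vertices in $X_1,\dots,X_t$, minus their mean. The $t$ shifts give increments of $\mathbf b$ that sum to zero, and we choose one whose inner product with $\mathbf b$ is not positive. Then $\|\mathbf b\|^2$ grows by at most $(\ell m)^2$ per move. There are at most $t|X_1|$ moves, so $\|\mathbf b\|=O(m\sqrt{|X_1|})=o(|X_1|)$. When we stop, each $X_j$ therefore has at most $2\gamma|X_j|$ unused vertices.

The segments of all these moves have total weight at most $|D_i|$, so the moves stay inside $J$. They use at most $(2h+t)\cdot2|D_i|/\ell+O(m)\le\ell^{-1/2}|D_{i+1}|$ vertices of the reservoir, as required for filling moves. The set $W$ of unused vertices of $D_i$ now satisfies $|W|\le3\gamma|D_i|$.

\emph{Covering most of $W$.}
A covering move has length $\lambda'=2h+3t+1$. Let $J'$ be the shortest interval starting at the current $p+1$ with weight at least $4\lambda'\gamma|D_i|$. It exists because $\gamma\ll\beta$. Some residue class modulo $\lambda'$ has weight at least $4\gamma|D_i|$ in $J'$. After one idle move, we make consecutive covering moves for the unused part of $W$, placed so that the indices with pool in $W$ lie in this class. We stop when fewer than $n^{1/8}$ vertices of $W$ are unused. Since $4\gamma|D_i|-O(m)>|W|$, this happens before we leave $J'$. These moves use at most $4\lambda'\gamma|D_i|+O(m)$ vertices of the reservoir.

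\emph{Covering the last vertices.}
We plant each remaining vertex $v$ of $W$, lower the demand at its index, and declare $v$ used. No cluster that is still undetermined has $v$ in its pool. At the end we add $v$ to the cluster at its index, which is allowed by~\eqref{eq:fits}. This uses $O(n^{1/8}m)$ vertices of the reservoir. In total we have used at most $\beta|D_{i+1}|/2$ of them, as promised.

\medskip\noindent\emph{Step 3: Closing the cycle.}
Now all of $V\setminus U$ is used. The $m_i$ sum to $n$ and there are $q$ holes, so altogether we will use exactly $|U|-q\le2\beta|D_z|$ vertices of $U$. Thus $D_z$ can serve as the reservoir until the end.

Make idle moves with $a=t$ until $2h+2t<N-p\le4h+4t$. The last move goes from $p$ to $N$. Its family consists of all sequences made of a connector, a segment as in an idle move with $a=N-p-2h$, and a connector to $(x_1,\dots,x_t)$. The last $3r$ pools are private sets, and the family is dense enough by typicality.

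By Lemma~\ref{lem:extend} no index fails, so the clusters are pairwise disjoint and meet their demands. The sequence $x_1\dots x_N$ is a closed walk in $K$. By Lemma~\ref{lem:homogeneous}, every transversal of $k$ clusters among $t$ consecutive ones is an edge of $G$.

\medskip\noindent\emph{Step 4: Absorbing.}
Add the vertices planted in Step~2 to their clusters. Exactly $q$ vertices remain, all of them in $U$, and we assign one to each chain. Suppose that $u$ is assigned to a chain in which it is planted at $j_0$, and whose hole is $j_1\ge j_0$. For each $j\in\{j_0,j_0+t,\dots,j_1-t\}$, move one of the original vertices of $C_j$ to $C_{j+t}$. Then add $u$ to $C_{j_0}$.

By~\eqref{eq:fits} and~\eqref{eq:shift}, each added vertex fits its new index. Any two clusters changed in this step are at distance at least $t$, so no required edge contains two added vertices. The $i$th cluster now has exactly $m_i$ vertices for every $i$, and we have found a spanning copy of $C_{k,t}(\mathbf m)$.
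\end{proof}

\subsection{Proof of Theorem~\ref{thm:degree}}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $s$ be large in terms of $\eps$ and $t$. Let $\cP$ consist of the $s$-sets $S$ with $\delta_d(G[S])\ge(\hf_d(k,t)+\eps/2)\binom{s-d}{k-d}$. The definition of $\hf_d(k,t)$ provides components $F(S)$ that satisfy \ref{F:space}--\ref{F:cons}.

Property~\ref{F:robust} is the usual inheritance of minimum degree (see~\cite{FK,LS}). Fix $2t$ vertices and add $s-2t$ random ones. Condition on the vertices in any $d$ given positions. Their relative degree in the sample has mean at least $\hf_d(k,t)+3\eps/4$, and each further vertex affects it by $O(1/s)$. By Azuma's inequality, it is too small with probability $\exp(-\Omega(\eps^2s))$. A union bound over the $\binom sd$ choices of positions gives~\ref{F:robust}. So $G$ is $(t,s)$-framed, and Theorem~\ref{thm:framed} applies.
\end{proof}

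\end{document}
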